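\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\CP}{\mathcal O}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Cuntz--Pimsner algebras over commutative $C^*$-algebras]{Cuntz--Pimsner algebras of correspondences over commutative $C^*$-algebras: Ideal lattice, primitive ideals and the tracial state space}
\author{Claude}
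\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L08, 46L55, 37A55}
\keywords{$C^*$-correspondences, ideal structure, primitive ideal space, partial automorphisms}

\begin{document}

\begin{abstract}
We determine the lattice of all ideals of the Cuntz--Pimsner algebra of an arbitrary $C^*$-correspondence over $C_0(X)$. An ideal is encoded by two closed subsets of $X$, which describe its gauge-invariant part, together with a set of loops in the correspondence. No freeness, local triviality, finiteness or countability is assumed. We deduce a list of the prime ideals and a formula for the hull-kernel topology, and we identify the extreme traces that are not gauge invariant. For partial automorphisms twisted by vector bundles this gives the ideal structure without the freeness hypothesis of Kettner's theorem. It also extends the classifications of Hong--Szyma\'nski and Katsura beyond graphs and topological graphs.
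\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $C^*$-correspondence $\E$ over a $C^*$-algebra $A$ can be thought of as a multivalued dynamical system on $A$, and its Cuntz--Pimsner algebra $\CP(\E)$ \cite{Pim,Ka04} as the associated crossed product. The construction is very flexible even when $A=C_0(X)$ is commutative. It produces crossed products by partial homeomorphisms, the algebras of graphs, topological graphs and topological quivers \cite{MT}, and variants of these in which the dynamics is twisted by a bundle of Hilbert spaces.

The gauge-invariant ideals of $\CP(\E)$ were classified in full generality by Katsura \cite{Ka07}. The other ideals have been described for particular classes. Williams treated abelian transformation groups \cite{Wi}, and Hong and Szyma\'nski treated graphs \cite{HS}; see also \cite{CS}. Katsura found the prime ideals \cite{Ka06}, and later all ideals \cite{Ka21}, for topological graphs. Further progress was made by Brix, Carlsen and Sims for commuting local homeomorphisms \cite{BCS23}, and by Christensen and Neshveyev for large classes of amenable \'etale groupoids \cite{CN1,CN2}. In each case one has a group action or an untwisted \'etale groupoid to work with. A general correspondence comes with neither.

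For general correspondences, the available theorems say when further ideals do \emph{not} occur. Carlsen, Kwa\'sniewski and Ortega \cite{CKO} attach a graph to $\E$. For liminal $A$ they show that its topological freeness is equivalent to a uniqueness theorem of Cuntz--Krieger type, and the consequences for the ideal lattice are drawn in \cite{KM}. More recently, Mukohara and Suzuki \cite{MuSu} used a crossed product decomposition to study simplicity, gauge-invariant ideals and tracial weights.

Building on \cite{Ad}, Kettner \cite{Ke1} studied the correspondence $\Gamma_0(\V,\theta)$ of a partial automorphism $\theta$ of $X$ twisted by a vector bundle $\V$. He proved that if $\theta$ is free, then the ideals of its Cuntz--Pimsner algebra correspond to the open invariant subsets of $X$ \cite[Theorem 4.16]{Ke1}. He also asked how large a class of correspondences over commutative $C^*$-algebras can be handled by the methods used for crossed products by $\Z$.

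In this paper we show that, as far as ideals are concerned, \emph{every} correspondence over $C_0(X)$ can be handled. Our main result, Theorem \ref{thm:ideals}, is an order-reversing bijection between the ideals of $\CP(\E)$ and explicitly described triples $(F,G,Z)$. The closed sets $F$ and $G$ are Katsura's invariants. The set $Z$ consists of \emph{loops}, which are tensor products of eigenvectors of the left action along a cycle in $X$. The fibres of $\E$ may be infinite dimensional, their dimension may jump, and the left action may be degenerate or have continuous spectrum. The theorem also holds for Toeplitz algebras and relative Cuntz--Pimsner algebras. To our knowledge it is new both for topological quivers and for partial automorphisms twisted by vector bundles.

The main step is Proposition \ref{prop:sandwich}. It says that an ideal with no nonzero gauge-invariant subideal lies in the ideal generated by an open set on which $\E$ is a line bundle twisted by a locally periodic homeomorphism. Several ideas behind it are due to others. The graph we use is the dual graph of \cite{CKO}, and non-returning paths are the classical tool in uniqueness theorems. Trapping an ideal between two invariant ones is the theme of \cite{BCS22}, and the form of our parametrisation is modelled on \cite{CS,Ka21}. The new point is an estimate, Lemma \ref{lem:estimate}, that applies at every point of $X$ and needs no space of edges or path groupoid.

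The same loops govern the traces. Gauge-invariant traces can be described in terms of measures on $X$ \cite{LN,Sch}. For twisted partial automorphisms that are free, all traces are obtained in this way in \cite{Ke1,Ke2}. For second countable topological graphs, Christensen \cite{Ch} described the remaining extreme traces and thereby confirmed a conjecture of Schafhauser \cite{Sch}. Theorem \ref{thm:traces} identifies the remaining extreme tracial states for every correspondence over $C_0(X)$.

\subsection{Summary of the paper}
Section \ref{sec:prelim} fixes notation and states Katsura's theorem in the form we need. In Section \ref{sec:loops} we attach a state to each loop and compute the spectrum of the cyclic part of the algebra. Section \ref{sec:ideals} contains the main results: the ideal lattice (Theorem \ref{thm:ideals}), the prime ideals (Theorem \ref{thm:prime}), the hull-kernel topology (Theorem \ref{thm:closure}) and the traces (Theorem \ref{thm:traces}). In Section \ref{sec:twisted} we specialise to partial automorphisms twisted by vector bundles.

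\section{Correspondences over \texorpdfstring{$C_0(X)$}{C0(X)} and their Cuntz--Pimsner algebras}\label{sec:prelim}

Throughout, $X$ is a locally compact Hausdorff space and $\E$ is a $C^*$-correspondence over $C_0(X)$ with structure map $\varphi$. Inner products are linear in the second variable, and ideals are closed and two-sided.

\subsection{Fibres, edges and paths}
For a closed set $F\subset X$ put $\E_F=\E/\E C_0(X\setminus F)$. Taking $F=\{y\}$ gives a Hilbert space $\E_y$. We write $\xi(y)$ and $T_y$ for the images of $\xi\in\E$ and $T\in\mathcal L(\E)$, and put $\varphi_y(f)=\varphi(f)_y$. Every vector in $\E_y$ has a lift of the same norm, and $\|T\|=\sup_y\|T_y\|$. Up to equivalence, the irreducible representations of $\K(\E)$ are the maps $T\mapsto T_y\in\K(\E_y)$ with $\E_y\neq0$.

Katsura's ideal is the largest ideal of $C_0(X)$ that $\varphi$ maps injectively into $\K(\E)$. We write it as $C_0(X_\rg)$.

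\begin{definition}
For $x,y\in X$ put
\[\E_{x,y}=\{v\in\E_y:\varphi_y(f)v=f(x)v\text{ for all }f\in C_0(X)\}.\]
A unit vector in $\E_{x,y}$ is an \emph{edge} from $y$ to $x$. The \emph{in-degree} of $x$ is $\sum_y\dim\E_{x,y}$. A \emph{path} of length $m\geq0$ consists of vertices $x_0,\dots,x_m$ and edges $v_i\in\E_{x_{i-1},x_i}$ for $1\le i\le m$. It \emph{ends} at $x_0$.
\end{definition}

Let $O\subset X$ be open and $x\in O$. If $\varphi_y(f)v=f(x)v$ for all $f\in C_0(O)$, then $v\in\E_{x,y}$. To see this, multiply a given $f\in C_0(X)$ by some $g\in C_0(O)$ with $g(x)=1$.

\begin{lemma}\label{lem:edge}
Every $x\in X_\rg$ receives an edge.
\end{lemma}
\begin{proof}
Evaluation at $x$ is a character of $\varphi(C_0(X_\rg))\subset\K(\E)$, so it extends to a pure state of $\K(\E)$. This state is given by a unit vector $v$ in some $\E_y$. For $f\in C_0(X_\rg)$, expanding the square gives $\|\varphi_y(f)v-f(x)v\|^2=0$.
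\end{proof}

Given a path, choose $\xi_i\in\E$ with $\xi_i(x_i)=v_i$ and put $v_1\otimes\dots\otimes v_m=(\xi_1\otimes\dots\otimes\xi_m)(x_m)$. The definition of the inner product on $\E^{\otimes m}$ gives
\[\ip{v_1\otimes\dots\otimes v_m}{(\eta_1\otimes\dots\otimes\eta_m)(x_m)}=\prod_{i=1}^m\ip{v_i}{\eta_i(x_i)}\qquad(\eta_i\in\E).\]
Thus $v_1\otimes\dots\otimes v_m$ is a unit vector in $(\E^{\otimes m})_{x_m}$ that does not depend on the lifts.

\subsection{Relative Cuntz--Pimsner algebras}
Fix an open set $R\subset X_\rg$. Let $B=\CP(\E,R)$ be the relative Cuntz--Pimsner algebra \cite{MS}. It is generated by copies of $C_0(X)$ and $\E$, and is universal for the relations
\[\xi^*\eta=\ip\xi\eta,\qquad f\xi=\varphi(f)\xi,\qquad g=\psi(\varphi(g)),\]
where $\xi,\eta\in\E$, $f\in C_0(X)$ and $g\in C_0(R)$. Here $\psi\colon\K(\E)\to B$ sends the operator $\xi\ip\eta{\cdot}$ to $\xi\eta^*$. For $R=X_\rg$ we get $\CP(\E)$, and for $R=\emptyset$ we get the Toeplitz algebra.

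We regard each $\E^{\otimes k}$ as a subspace of $B$, with $\E^{\otimes0}=C_0(X)$, and write $\psi_k\colon\K(\E^{\otimes k})\to B$ for the analogue of $\psi$. The monomials $\xi\eta^*$ with $\xi\in\E^{\otimes k}$ and $\eta\in\E^{\otimes l}$ span a dense subspace of $B$. The gauge action $\gamma$ multiplies such a monomial by $z^{k-l}$. Averaging over $\gamma$ gives the conditional expectation $\Phi$ onto the fixed point algebra.

\subsection{Gauge-invariant ideals}
A closed set $F\subset X$ is \emph{forward invariant} if $\varphi_y(f)=0$ for all $y\in F$ and $f\in C_0(X\setminus F)$. In that case $\E_F$ is a correspondence over $C_0(F)$, and we write $C_0(F_\rg)$ for its Katsura ideal. Every edge starting in $F$ then ends in $F$. Intersections of forward invariant sets are forward invariant, so each $x\in X$ lies in a smallest such set $F_x$.

An \emph{admissible pair} $(F,G)$ consists of a forward invariant set $F$ and a closed set $G$ with
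\[F\setminus F_\rg\subset G\subset F\setminus R.\]
Pairs are ordered by componentwise inclusion. For an ideal $J$ of $B$ define closed sets $F(J)$ and $G(J)$ by
\[C_0(X\setminus F(J))=C_0(X)\cap J,\qquad C_0(X\setminus G(J))=C_0(X)\cap\big(J+\psi(\K(\E))\big).\]
The following is Katsura's classification by $T$-pairs, written in terms of closed sets.

\begin{theorem}[{\cite[Proposition 11.9]{Ka07}; see also \cite[Theorem 7.17]{Kw}}]\label{thm:katsura}
The map $K\mapsto(F(K),G(K))$ is an order anti-isomorphism from the gauge-invariant ideals of $B$ onto the admissible pairs. It takes finite intersections to unions. The quotient of $B$ by the ideal $K_{F,G}$ with pair $(F,G)$ is canonically isomorphic to $\CP(\E_F,F\setminus G)$.
\end{theorem}

In particular the zero ideal has the pair $(X,X\setminus R)$. For any ideal $J$, the largest gauge-invariant ideal contained in $J$ is $J^\gamma=\bigcap_z\gamma_z(J)$. The ideals $J$ and $J^\gamma$ have the same intersection with the fixed point algebra, and hence the same pair. So $J^\gamma=K_{F(J),G(J)}$.

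\section{Loops and the cyclic part of the algebra}\label{sec:loops}

This section constructs the representations that will detect failure of gauge invariance. We first attach a state to every loop. We then study the part of $X$ that is locally filled by cycles without entrances.

\subsection{States associated to loops}

\begin{definition}
A \emph{loop} of length $p\geq1$ \emph{based at} $x$ consists of distinct vertices $x_0=x,x_1,\dots,x_{p-1}$ and a vector
\[u=v_1\otimes\dots\otimes v_p\in(\E^{\otimes p})_x,\]
where $v_i\in\E_{x_{i-1},x_i}$ are edges and $x_p=x_0$. We denote the loop by $u$. Its \emph{rotations} are the loops $v_{j+1}\otimes\dots\otimes v_p\otimes v_1\otimes\dots\otimes v_j$ based at $x_j$, for $0\le j<p$.
\end{definition}

The $v_i$ are determined by $u$ up to phases with product one, and nothing below depends on these phases. Extend $(x_i)$ and $(v_i)$ periodically. Put $\ell_0(f)=f(x)$, and $\ell_k(\xi)=\ip{v_1\otimes\dots\otimes v_k}{\xi(x_k)}$ for $\xi\in\E^{\otimes k}$. When $X$ is a point, the next lemma gives the familiar Cuntz states.

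\begin{lemma}\label{lem:state}
For each loop $u$ as above there is a state $\omega_u$ on $B$ such that, for $\xi\in\E^{\otimes k}$ and $\eta\in\E^{\otimes l}$,
\begin{equation}\label{eq:state}
\omega_u(\xi\eta^*)=\begin{cases}\ell_k(\xi)\overline{\ell_l(\eta)}&\text{if }k\equiv l\pmod p,\\0&\text{otherwise.}\end{cases}
\end{equation}
We have $\omega_u\circ\gamma_z=\omega_{\bar z^pu}$. The state $\omega_u$ vanishes on $K_{F,G}$ if and only if $x\in F$. In that case it induces on $\CP(\E_F,F\setminus G)$ the state of $u$ regarded as a loop of $\E_F$.
\end{lemma}
\begin{proof}
The Toeplitz algebra acts on the Fock space $\bigoplus_{k\ge0}(\E^{\otimes k})_x$. For $g\in C_0(R)$, the element $g-\psi(\varphi(g))$ acts as $g(x)$ times the rank one projection onto the zeroth summand. So the kernel of the quotient map onto $B$ acts by compact operators.

Consider the unit vectors $h_n=n^{-1/2}\sum_{j=1}^nu^{\otimes j}$. For $jp>l$ we have
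\[\eta^*u^{\otimes j}=\overline{\ell_l(\eta)}\;v_{l+1}\otimes\dots\otimes v_{jp}.\]
Hence $\ip{h_n}{\xi\eta^*h_n}=\ip{\xi^*h_n}{\eta^*h_n}$ converges to the right-hand side of \eqref{eq:state}. The vector states therefore converge to a positive contractive functional. It restricts to evaluation at $x$ on $C_0(X)$, so it is a state. Since $h_n\to0$ weakly, it descends to $B$.

The formula for $\omega_u\circ\gamma_z$ follows from \eqref{eq:state}. If $x\notin F$, then $\omega_u$ does not vanish on $C_0(X\setminus F)$. If $x\in F$, then all vertices of $u$ lie in $F$. So $u$ defines a state on $\CP(\E_F,F\setminus G)$, whose pullback to $B$ is $\omega_u$ by \eqref{eq:state}.
\end{proof}

We write $\pi_u$ for the GNS representation of $\omega_u$, and $P_u$ for its kernel. An ideal $J$ is contained in $P_u$ if and only if $\omega_u(J)=0$.

\subsection{The cyclic set}

\begin{definition}
A point is \emph{cyclic} if it is the base point of a loop all of whose vertices lie in $R$ and have in-degree one. This loop is unique up to a scalar, and its length is the \emph{period} of the point. Let $W_N$ be the interior of the set of cyclic points of period at most $N$. The \emph{cyclic set} is $W=\bigcup_NW_N$.

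For an admissible pair $(F,G)$, we write $W(F,G)\subset F$ for the cyclic set of $\E_F$, with $F\setminus G$ in place of $R$.
\end{definition}

For a cyclic point $x$, let $\sigma(x)$ be the unique $y$ with $\E_{x,y}\neq0$. Then $\sigma$ permutes the cyclic points and preserves periods. Put $M=\varphi(C_0(W))\E$, and write $M^n\subset B$ for the closed span of the $n$-fold products. Let $I_W$ be the ideal of $B$ generated by $C_0(W)$, and let $B_W$ be the hereditary subalgebra generated by $C_0(W)$.

\begin{lemma}\label{lem:cyclic}
The map $\sigma$ restricts to a homeomorphism of $W$ preserving each $W_N$. The fibres of $M$ are one-dimensional over $W$ and zero elsewhere. For $f\in C_0(W)$ and $\xi,\eta\in M$ we have
\begin{equation}\label{eq:bimodule}
\xi f=(f\circ\sigma)\xi,\qquad \xi\eta^*=\ip\eta\xi\circ\sigma .
\end{equation}
The algebra $B_W$ is the closed span of $C_0(W)$ and the spaces $M^n$ and $(M^n)^*$, $n\geq1$.
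\end{lemma}
\begin{proof}
Let $O\subset W$ be open. As $O\subset X_\rg$, the algebra $\varphi_y(C_0(O))$ consists of commuting compact operators. Its essential subspace is therefore $\bigoplus_{x\in O}\E_{x,y}$. This subspace is the fibre of $\varphi(C_0(O))\E$ at $y$. It is one-dimensional for $y\in\sigma(O)$ and zero otherwise.

The set of points at which a Hilbert module has nonzero fibre is open, so $\sigma(O)$ is open in $X$. Hence $\sigma(W_N)\subset W_N$. Since $\sigma^{N!}$ is the identity on $W_N$, both $\sigma$ and its inverse are open bijections of $W_N$. This proves the first two assertions.

The first identity in \eqref{eq:bimodule} holds in every fibre. So does the identity $\xi\ip\eta\cdot=\varphi(\ip\eta\xi\circ\sigma)$, which gives the second one because $W\subset R$. Finally, $M=MC_0(W)$ implies $C_0(W)\E^{\otimes k}\subset M^k$. Now compress the monomials by elements of $C_0(W)$ and apply \eqref{eq:bimodule}.
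\end{proof}

If $f\in C_c(W_N)$, then $\sum_{j=0}^{N!-1}f\circ\sigma^j$ is $\sigma$-invariant. So the invariant functions in $C_0(W)$ separate the cycles in $W$ and have no common zero. By \eqref{eq:bimodule} they are central in $B_W$.

\subsection{The spectrum of the cyclic part}

\begin{lemma}\label{lem:irreps}
Let $u$ be a loop of length $p$ based in $W$. There is an irreducible representation $\rho_u$ of $B_W$ on a space with orthonormal basis $e_1,\dots,e_p$, where we set $e_0=e_p$, such that
\[\rho_u(f)e_j=f(x_j)e_j,\qquad\rho_u(\xi)e_j=\ip{v_j}{\xi(x_j)}e_{j-1}\qquad(f\in C_0(W),\ \xi\in M).\]
Every irreducible representation of $B_W$ is of this form. The vector states of the $e_j$ are the restrictions of the states of the rotations of $u$, with $e_0$ corresponding to $u$.
\end{lemma}
\begin{proof}
Let $\rho$ be irreducible. The invariant functions act as scalars, so $\rho|_{C_0(W)}$ is supported on a single cycle $x_0,\dots,x_{p-1}$. The space of $\rho$ is the sum of the corresponding eigenspaces $H_j$, indexed modulo $p$.

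By \eqref{eq:bimodule}, $\rho(\xi)$ maps $H_j$ into $H_{j-1}$. This map depends only on $\xi(x_j)$, and it is a unitary $T_j$ when $\xi(x_j)$ is a chosen edge $v_j$. A spectral subspace of $T=T_1\cdots T_p$, together with its translates under the $T_j$, spans a reducing subspace. So $T$ is a scalar, and then $\dim H_0=1$ for the same reason. Rescaling $v_1$, we may assume $T=1$, and $\rho$ has the stated form.

Every cycle in $W$ supports some irreducible representation, because $C_0(W)\subset B_W$. Composing with the gauge action then gives all loops on that cycle. The last assertion follows from \eqref{eq:state}.
\end{proof}

\begin{definition}\label{def:closed}
Let $u$ be a loop of length $p$ based at $x\in W$, and let $k\geq1$. A net of loops $u_i$ of length $kp$, based at $y_i\in W$, \emph{converges to the power} $u^{\otimes k}$ if $y_i\to x$ and
\[\ip{u_i}{\xi(y_i)}\to\ip{u^{\otimes k}}{\xi(x)}\quad\text{for all }\xi\in\E^{\otimes kp}.\]
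A set $Z$ of loops based in $W$ is \emph{closed} if it is invariant under rotations and contains every loop based in $W$ some power of which is the limit of a net in $Z$.
\end{definition}

It suffices to test convergence on $\xi\in M^{kp}$. Indeed, $\xi$ may be multiplied on the left by a function in $C_0(W)$ that equals one near $x$.

\begin{proposition}\label{prop:spectrum}
Let $Z$ be a rotation invariant set of loops based in $W$, and let $u$ be a loop based in $W$. Then $\ker\rho_u\supset\bigcap_{u'\in Z}\ker\rho_{u'}$ if and only if some power of $u$ is the limit of a net in $Z$.
\end{proposition}
\begin{proof}
Let $u$ have length $p$ and base point $x$. Suppose that $u_i\to u^{\otimes k}$, and let $\xi\in M^m$. If $kp$ does not divide $m$, then $\omega_{u_i}(\xi)=0$. If it does, then splitting elementary tensors into blocks of length $kp$ shows that $\omega_{u_i}(\xi)\to\omega_u(\xi)$. Hence
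\[\omega_{u_i}\to\frac1k\sum_{\lambda^k=1}\omega_{\lambda u}\quad\text{pointwise on }B_W.\]
By positivity, $\omega_u$ vanishes on every ideal of $B_W$ on which all the $\omega_{u_i}$ vanish.

Conversely, assume the inclusion of kernels. By \cite[Theorem 3.4.10]{Dix}, the pure state $\omega_u|_{B_W}$ is a weak* limit of vector states. These are given by unit vectors $h_i$ in the spaces of representations $\rho_{u_i}$ with $u_i\in Z$. For $b\in B_W$ it follows that
\begin{equation}\label{eq:almost}
\rho_u(b)e_0=\lambda e_0\quad\Longrightarrow\quad\|\rho_{u_i}(b)h_i-\lambda h_i\|\to0.
\end{equation}
Choose $N$ with $x\in W_N$, and apply this to some $b\in C_0(W_N)$ with $b(x)=1$. We see that eventually $u_i$ has length at most $N$. Passing to a subnet, we may assume that all $u_i$ have the same length $n$. After rotating $u_i$ we may also assume that $|\ip{e_0}{h_i}|\geq n^{-1/2}$.

If $b$ is as in \eqref{eq:almost} and all $\rho_{u_i}(b)$ are diagonal, then
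\[|\omega_{u_i}(b)-\lambda|\le\sqrt n\,\|\rho_{u_i}(b)h_i-\lambda h_i\|\to0.\]
Taking $b\in C_0(W)$ shows that the base points of the $u_i$ converge to $x$. Thus $\sigma^n(x)=x$, and $n=kp$ for some $k$. We may now take $b\in M^n$, which shows that $u_i\to u^{\otimes k}$.
\end{proof}

\begin{corollary}\label{cor:cyclicideal}\leavevmode
\begin{enumerate}
\item The primitive ideals of $B$ not containing $I_W$ are the $P_u$ with $u$ based in $W$. They satisfy $P_u\cap B_W=\ker\rho_u$. Two of them coincide if and only if the loops are rotations of each other.
\item The map $J\mapsto\{u\text{ based in }W:J\subset P_u\}$ is a bijection from the ideals of $B$ contained in $I_W$ onto the closed sets of loops based in $W$.
\item If $u$ is based outside $W$, then $I_W\subset P_u$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $u$ be based at $x\in W$, and take $f\in C_0(W)$ with $f(x)=1$. Every state $\omega$ on $B$ extending $\omega_u|_{B_W}$ satisfies $\omega(b)=\omega(fbf)$. So $\omega_u$ is the only such extension, and it is pure.

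The algebra $B_W$ is full and hereditary in $I_W$. Thus intersecting with $B_W$ identifies the ideals of $I_W$ with those of $B_W$, and the primitive ideals of $B$ not containing $I_W$ with the primitive ideals of $B_W$. Now (1) and (2) follow from Lemma \ref{lem:irreps} and Proposition \ref{prop:spectrum}.

In (3), no vertex of $u$ lies in $W$, because $W$ is $\sigma$-invariant. Let $f\in C_0(W)$ be positive and let $b=\xi\eta^*$ be a monomial. Then $b^*fb=\eta g\eta^*$ with $g=\ip\xi{f\xi}\in C_0(W)$. Formula \eqref{eq:state} gives $\omega_u(b^*fb)=0$. Hence $\pi_u(f)=0$.
\end{proof}

\section{Ideal structure and the tracial state space}\label{sec:ideals}

\subsection{Ideals without a gauge-invariant part}
In this subsection $J$ is an ideal of $B$ with $J^\gamma=0$. We show that $J\subset I_W$.

Call a unit vector $h$ in a representation of $B$ an \emph{eigenvector at} $y$ if $fh=f(y)h$ for all $f\in C_0(X)$. In that case $\ip{\xi h}{\eta h}=\ip{\xi(y)}{\eta(y)}$ for $\xi,\eta\in\E^{\otimes k}$. Call $h$ a \emph{vacuum vector at} $y$ if, in addition, $\xi^*h=0$ for all $\xi\in\E$. The spaces $\E^{\otimes k}h$, $k\geq0$, are then mutually orthogonal.

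\begin{lemma}\label{lem:vectors}
The universal representation of $B/J$ contains an eigenvector at every $y\in X$, and a vacuum vector at every $y\in X\setminus R$.
\end{lemma}
\begin{proof}
Since $J^\gamma=0$, the fixed point algebra embeds in $B/J$. Hence so does $C_0(X)+\psi(\K(\E))$. Evaluation at $y$ extends to a state of $B/J$, whose GNS vector is an eigenvector at $y$.

By Theorem \ref{thm:katsura}, the quotient of $C_0(X)+\psi(\K(\E))$ by its ideal $\psi(\K(\E))$ is $C_0(X\setminus R)$. So for $y\notin R$ the state can be chosen to vanish on $\psi(\K(\E))$, and then its GNS vector is a vacuum vector.
\end{proof}

\begin{lemma}\label{lem:estimate}
Let $a\in C_0(X)$ and $\eta_k,\zeta_k\in\E^{\otimes k}$ for $1\le k\le N$. Suppose that
\[\operatorname{dist}\Big(a+\sum_{k=1}^N(\eta_k+\zeta_k^*),\,J\Big)\le\eps .\]
Then $|a|\le\eps$ on $X\setminus W$.
\end{lemma}
\begin{proof}
The set $\{|a|>\eps\}$ is open. It therefore suffices to show that any point $x_0$ in it is cyclic of period at most $N$.

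Consider a path $v_1,\dots,v_m$ with vertices $x_0,\dots,x_m$, and choose lifts $\xi_i\in\E$ of the $v_i$. Use Lemma \ref{lem:vectors} to pick an eigenvector $h_m$ at $x_m$, which we take to be a vacuum vector if $x_m\notin R$. Define $h_{i-1}=\xi_ih_i$ recursively. Then each $h_i$ is an eigenvector at $x_i$. As $|\ip{h_0}{ah_0}|>\eps$, the hypothesis yields
\begin{equation}\label{eq:return}
\ip{h_0}{\eta h_0}\neq0\quad\text{for some }1\le k\le N\text{ and some }\eta\in\E^{\otimes k}.
\end{equation}

If $x_m\notin R$, then $h_0\in\E^{\otimes m}h_m$ is orthogonal to $\eta h_0\in\E^{\otimes(m+k)}h_m$, contradicting \eqref{eq:return}. So all vertices of all paths ending at $x_0$ lie in $R$. By Lemma \ref{lem:edge} there are such paths of every length.

Now let $m\geq N$. Since $h_0=\xi_1\cdots\xi_kh_k$, the vector $\eta^*h_0$ is a multiple of $h_k$. Thus \eqref{eq:return} gives $\ip{h_k}{h_0}\neq0$. For $1\le i\le m-k$ we have
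\[\ip{h_{k+i-1}}{h_{i-1}}=\ip{\xi_{k+i}}{\xi_i}(x_i)\;\ip{h_{k+i}}{h_i}.\]
By induction, all these numbers are nonzero. Eigenvectors at different points are orthogonal. So for every path of length $m\geq N$ ending at $x_0$ there is $k$ with $1\le k\le N$ such that
\begin{equation}\label{eq:periodic}
x_k=x_0,\qquad x_{k+i}=x_i\quad\text{and}\quad\ip{v_{k+i}}{v_i}\neq0\quad\text{for }1\le i\le m-k.
\end{equation}

In particular there is a closed path at $x_0$ of positive length at most $N$. A shortest one is a loop, say of length $p$, and its vertices lie in $R$. Extend its vertices $x_i$ and edges $v_i$ periodically.

Suppose that some $x_j$ has in-degree greater than one. We may take $j\geq N$. There is an edge $w\in\E_{x_j,y}$ such that either $y\neq x_{j+1}$, or $y=x_{j+1}$ and $w\perp v_{j+1}$. Apply \eqref{eq:periodic} to the path $v_1,\dots,v_j,w$. The equality $x_k=x_0$ forces $p\mid k$. Taking $i=j+1-k$ then gives $y=x_{j+1}$ and $\ip w{v_{j+1}}\neq0$. This is a contradiction, so $x_0$ is cyclic of period $p\le N$.
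\end{proof}

\begin{proposition}\label{prop:sandwich}
If $J^\gamma=0$, then $J\subset I_W$.
\end{proposition}
\begin{proof}
The ideal $I_W$ is gauge invariant, and averaging over the gauge action of $B/I_W$ is faithful. So it suffices to show that $\Phi(b)\in I_W$ for all $b\in J$.

Fix $b\in J$ and $\eps>0$. Choose $N\geq1$ and a finite sum $b'$ of monomials, with both tensor lengths at most $N$, such that $\|b-b'\|\le\eps$. Write
\[c=\Phi(b')=\sum_{j=0}^N\psi_j(k_j),\qquad c_m=\sum_{j=0}^mk_j\otimes1\in\mathcal L(\E^{\otimes m})\quad(0\le m\le N).\]
Let $\xi\in\E^{\otimes m}$ and let $h$ be a vector in any representation of $B$. Then
\begin{equation}\label{eq:action}
c\,\xi h=c_m(\xi)h\qquad\text{if $m=N$, or if $\E^*h=0$.}
\end{equation}

Represent $B/I_W$ faithfully and nondegenerately on $H$, and put $H_0=(\E H)^\perp$. Iterating $H=H_0\oplus[\E H]$, where brackets denote closed spans, gives
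\[H=\bigoplus_{m<N}[\E^{\otimes m}H_0]\ \oplus\ [\E^{\otimes N}H].\]
The summands are the interior tensor products of $\E^{\otimes m}$ with $H_0$, and of $\E^{\otimes N}$ with $H$. By \eqref{eq:action}, $c$ acts on them as $c_m\otimes1$ and $c_N\otimes1$. The ideal $C_0(R)$ annihilates $H_0$, and $C_0(W)$ annihilates $H$. Therefore
\begin{equation}\label{eq:norm}
\|c+I_W\|\le\max\Big\{\sup_{m<N,\ y\notin R}\|(c_m)_y\|,\ \sup_{y\notin W}\|(c_N)_y\|\Big\}.
\end{equation}

Let $m<N$ and $y\notin R$. Take a vacuum vector $h$ at $y$ in a representation of $B/J$. For $\xi,\eta\in\E^{\otimes m}$, the orthogonality of the spaces $\E^{\otimes k}h$ and \eqref{eq:action} give
\[\ip{\xi h}{b'\eta h}=\ip{\xi h}{c\,\eta h}=\ip{\xi(y)}{(c_m)_y\eta(y)}.\]
As $b'$ has norm at most $\eps$ in this representation, $\|(c_m)_y\|\le\eps$.

Next let $\xi,\eta\in\E^{\otimes N}$ have norm at most one. The element $\xi^*b'\eta$ lies within $\eps$ of $J$. It has the form required in Lemma \ref{lem:estimate}, with $a=\ip\xi{c_N\eta}$. Hence $|\ip{\xi(y)}{(c_N)_y\eta(y)}|\le\eps$ for $y\notin W$. Thus $\|(c_N)_y\|\le\eps$ for such $y$.

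Now \eqref{eq:norm} gives $\|\Phi(b)+I_W\|\le2\eps$, and $\eps$ was arbitrary.
\end{proof}

\subsection{Ideal structure}
We can now describe all ideals. For a forward invariant set $F$, the loops of $\E_F$ are exactly the loops of $\E$ based in $F$.

\begin{definition}
An \emph{admissible triple} $(F,G,Z)$ consists of an admissible pair $(F,G)$ and a set $Z$ of loops based in $F$ such that
\begin{enumerate}
\item $Z$ contains every loop based in $F\setminus W(F,G)$;
\item every point of $W(F,G)$ is the base point of a loop in $Z$;
\item the loops in $Z$ based in $W(F,G)$ form a closed set, in the sense of Definition \ref{def:closed} applied to $\E_F$.
\end{enumerate}
For an ideal $J$ of $B$ put $Z(J)=\{u:J\subset P_u\}$.
\end{definition}

\begin{theorem}\label{thm:ideals}
Let $\E$ be any $C^*$-correspondence over $C_0(X)$, and let $R\subset X_\rg$ be open. Then
\[J\mapsto\big(F(J),G(J),Z(J)\big)\]
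is a bijection from the set of all ideals of $\CP(\E,R)$ onto the set of admissible triples. Moreover,
\[J\subset J'\iff F(J')\subset F(J),\quad G(J')\subset G(J)\quad\text{and}\quad Z(J')\subset Z(J).\]
The ideal $J$ is gauge invariant if and only if $Z(J)$ contains all loops based in $F(J)$.
\end{theorem}
\begin{proof}
Fix an admissible pair $(F,G)$, and consider the ideals $J$ with $J^\gamma=K_{F,G}$. By Lemma \ref{lem:state}, all loops in $Z(J)$ are based in $F$. By the same lemma and Theorem \ref{thm:katsura}, we may replace $B$ by $B/K_{F,G}$. We are then considering the ideals with $J^\gamma=0$, and $W(F,G)$ becomes $W$.

Let $J^\gamma=0$. Then $J\subset I_W$ by Proposition \ref{prop:sandwich}. Corollary \ref{cor:cyclicideal} shows that $Z(J)$ satisfies (1) and (3), and that it determines $J$. To check (2), let $x\in W$ and extend evaluation at $x$ to a pure state of $B/J$. The kernel of its GNS representation contains $J$, and contains no function that is nonzero at $x$. By Corollary \ref{cor:cyclicideal}(1), this kernel is $P_u$ for a loop $u$ having $x$ as a vertex. A rotation of $u$ is based at $x$.

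Conversely, let $Z$ satisfy (1)--(3). By Corollary \ref{cor:cyclicideal} there is an ideal $J\subset I_W$ with $Z(J)=Z$. The ideal $J^\gamma$ is annihilated by $\omega_u\circ\gamma_z$ for all $u\in Z$ and all $z$. By (2) and Lemma \ref{lem:state}, it is therefore contained in $P_u$ for every loop $u$ based in $W$. Corollary \ref{cor:cyclicideal}(2) gives $J^\gamma=0$. This proves that the map is bijective. The last assertion follows, since $Z(K_{F,G})$ consists of all loops based in $F$.

It is clear that $J\subset J'$ implies the three inclusions. Assume that they hold, and let $P\supset J'$ be a primitive ideal. Then $P\supset(J')^\gamma\supset J^\gamma$, so we may again divide by $J^\gamma$. If $P\supset I_W$, then $P\supset J$ by Proposition \ref{prop:sandwich}. Otherwise $P=P_u$ for some loop $u$. Then $u\in Z(J')\subset Z(J)$, and again $P\supset J$. Hence $J'\supset J$.
\end{proof}

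\subsection{The primitive ideal space}
An admissible pair $(F,G)$ is \emph{irreducible} if $F\neq\emptyset$ and the pair is not the union of two strictly smaller admissible pairs. A loop based at $x$ is \emph{isolated} if each of its vertices is an isolated point of $F_x$ and has in-degree one for $\E_{F_x}$.

\begin{theorem}\label{thm:prime}\leavevmode
\begin{enumerate}
\item The gauge-invariant prime ideals of $B$ are the $K_{F,G}$ with $(F,G)$ irreducible and $W(F,G)=\emptyset$.
\item The other prime ideals are the $P_u$ with $u$ an isolated loop. These are primitive, and two of them coincide if and only if the loops are rotations of each other. If $u$ is based at $x$, then $F(P_u)=F_x$ and $G(P_u)=F_x\setminus(F_x)_\rg$.
\end{enumerate}
If $B$ is separable, this is also the list of all primitive ideals.
\end{theorem}
\begin{proof}
Suppose that $W(F,G)=\emptyset$. By Theorem \ref{thm:ideals}, the only ideal with pair $(F,G)$ is $K_{F,G}$. So every ideal strictly containing $K_{F,G}$ contains a gauge-invariant ideal that does so too. By Theorem \ref{thm:katsura}, $K_{F,G}$ is therefore prime if and only if $(F,G)$ is irreducible.

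Now let $P$ be a prime ideal whose pair $(F,G)$ has $W(F,G)\neq\emptyset$. Divide by $K_{F,G}$. Then $P\subset I_W$ and $P\cap C_0(W)=0$, and $P\cap B_W$ is prime in $B_W$. If $W$ contained two cycles, there would be two nonzero invariant functions with product zero. As they are central in $B_W$, this contradicts primeness. So $W$ is a single cycle, and it is open in $F$.

The closed sets of loops now correspond to the closed subsets of the circle of loops based at a fixed $x\in W$. By primeness, the subset belonging to $P$ is a single point $u$. Thus $P$ is not gauge invariant, and $P=P_u\cap I_W$. Since $I_W\not\subset P$, primeness gives $P=P_u$. The loop $u$ is isolated, because $F_x\subset F$.

Conversely, let $u$ be an isolated loop based at $x$. The remaining claims are unaffected by pulling back to the Toeplitz algebra, so assume $R=\emptyset$. Put $G_x=F_x\setminus(F_x)_\rg$. The pair $(F_x,G_x)$ is admissible, and no smaller admissible pair has $x$ in its first component. By Lemma \ref{lem:state} it is the pair of $P_u$.

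The indicator function of a vertex of $u$ lies in $C_0(F_x)$. It acts on $\E_{F_x}$ as the projection onto a one-dimensional submodule, which is a nonzero compact operator. So all vertices of $u$ lie in $(F_x)_\rg$, and $x\in W(F_x,G_x)$. Apply Corollary \ref{cor:cyclicideal} in $B/K_{F_x,G_x}$. It shows that $P_u$ is primitive, and that $P_{u'}=P_u$ exactly for the rotations $u'$ of $u$. In particular $P_u$ is not gauge invariant.

Finally, the prime and primitive ideals of a separable $C^*$-algebra coincide.
\end{proof}

\begin{theorem}\label{thm:closure}
Let $\mathcal S$ be a set of primitive ideals of $B$, and put
\[F=\overline{\bigcup_{P\in\mathcal S}F(P)},\qquad G=\overline{\bigcup_{P\in\mathcal S}G(P)}\ \cup\ (F\setminus F_\rg).\]
Then $(F,G)$ is admissible. A primitive ideal $Q$ lies in the closure of $\mathcal S$ if and only if both of the following hold.
\begin{enumerate}
\item $F(Q)\subset F$ and $G(Q)\subset G$.
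\item If $Q=P_u$ for a loop $u$ based in $W(F,G)$, then some power of $u$ is a limit of loops $u_i$ based in $W(F,G)$ with $P_{u_i}\in\mathcal S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $J=\bigcap\mathcal S$. Clearly $F(J)=F$ and $G(J)\supset G$, so $(F,G)$ is admissible. The ideal $K_{F,G}$ is contained in every $P\in\mathcal S$. Hence $J^\gamma=K_{F,G}$.

Condition (1) says that $Q\supset J^\gamma$, which is necessary for $Q\supset J$. Assume it, and divide by $J^\gamma$. If $Q\supset I_W$, then $Q\supset J$ by Proposition \ref{prop:sandwich}, and (2) is vacuous. Otherwise $Q=P_u$ with $u$ based in $W$, and $Q\supset J$ if and only if $\ker\rho_u\supset J\cap B_W$. The ideal $J\cap B_W$ is the intersection of the $\ker\rho_{u'}$ with $u'$ based in $W$ and $P_{u'}\in\mathcal S$. Now apply Proposition \ref{prop:spectrum}.
\end{proof}

\subsection{The tracial state space}
A trace satisfies $\tau(\xi\eta^*)=\tau(\eta^*\xi)$. So a gauge-invariant tracial state is determined by its restriction to $C_0(X)$. We now find the extreme tracial states that are not of this kind.

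\begin{theorem}\label{thm:traces}
The extreme tracial states of $B$ that are not gauge invariant are exactly the normalised traces of the representations $\pi_u$, where $u$ is an isolated loop and $\pi_u$ is finite dimensional. If there is no such loop, then every tracial state is gauge invariant. This is the case, in particular, if every ideal of $B$ is gauge invariant.
\end{theorem}
\begin{proof}
The listed traces are extreme. They are not gauge invariant, because their kernels are not.

Conversely, let $\tau$ be extreme and not gauge invariant. Then $\tau(\zeta)\neq0$ for some $n\geq1$ and $\zeta\in\E^{\otimes n}$. Put $\tau'=\frac1n\sum_{z^n=1}\tau\circ\gamma_z$ and $\mathcal M=\pi_{\tau'}(B)''$. This is a finite direct sum of copies of the finite factor $\pi_\tau(B)''$, and the gauge action induces an action of $\Z/n\Z$ on it.

Let $\mathcal N_k$ be the ultraweak closure of the image of $\E^{\otimes k}$ in $\mathcal M$, and put $D=\mathcal N_0$. Then $D$ is abelian, $\mathcal N_k\mathcal N_l\subset\mathcal N_{k+l}$, and $\mathcal N_k^*\mathcal N_l\subset\mathcal N_{l-k}$ for $k\le l$.

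Apply the Markov--Kakutani theorem to the ultraweakly closed convex hull of the conjugates of $\zeta$ by unitaries of $D+\C1$. It gives $\zeta'\in\mathcal N_n$ commuting with $D$, such that $\tau'(\zeta')=\tau(\zeta)\neq0$. We have $|\zeta'|\in D$. So the partial isometry $w$ in the polar decomposition of $\zeta'$ lies in $\mathcal N_n$ and commutes with $D$. Put $e=w^*w\in D$. From $ew=we=w$ we get $ww^*\le e$, and $ww^*=e$ because $\mathcal M$ is finite.

Let $\xi\in\E^{\otimes k}$ and $\eta\in\E^{\otimes l}$ with $k\equiv l\pmod n$. Choose $i,j\geq1$ with $in-k=jn-l\geq0$. Then
\[e\,\xi\eta^*e=w^i\big(w^{*i}\xi\eta^*w^j\big)w^{*j},\qquad w^{*i}\xi\eta^*w^j\in D.\]
Hence the fixed point algebra $C$ of $\Z/n\Z$ in $e\mathcal Me$ is generated by $De$ and $w$. It is therefore abelian.

Each of the $n$ spectral subspaces of $e\mathcal Me$ is a Hilbert $C$-module whose algebra of compact operators embeds in $C$. So its fibres have dimension at most one. The representations of $e\mathcal Me$ induced from characters of $C$ through the conditional expectation thus have dimension at most $n$, and they are jointly faithful. It follows that $e\mathcal Me$ is of type I. As $e\neq0$, the finite factor $\pi_\tau(B)''$ is a matrix algebra.

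Thus $\ker\pi_\tau$ is a primitive ideal whose quotient is a matrix algebra. It cannot be gauge invariant, since a matrix algebra has only one tracial state. By Theorem \ref{thm:prime} it equals $P_u$ for an isolated loop $u$, and $\tau$ is the normalised trace of $\pi_u$.

The second assertion follows from the Krein--Milman theorem, applied to the positive traces of norm at most one. The third follows from Theorem \ref{thm:prime}(2).
\end{proof}

\section{Partial automorphisms twisted by vector bundles}\label{sec:twisted}

We return to the setting of \cite{Ke1}. Let $X$ be second countable, and let $\theta\colon U\to V$ be a homeomorphism between open subsets of $X$. Let $\V$ be a hermitian vector bundle over $U$ with nonzero fibres. The correspondence $\E=\Gamma_0(\V,\theta)$ consists of the sections of $\V$ vanishing at infinity, with $\varphi(f)\xi=\xi\,(f\circ\theta)$. We have $X_\rg=V$ by \cite[Lemma 3.12]{Ke1}, and we take $R=V$. A set is \emph{invariant} if it is invariant under both $\theta$ and $\theta^{-1}$.

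A periodic orbit has \emph{rank one} if $\V$ has rank one at each of its points. If $x$ lies on such an orbit and has period $p$, then the loops based at $x$ form the unit circle of the line
\[\V_{\theta^{-1}(x)}\otimes\dots\otimes\V_{\theta^{-p}(x)}.\]
For a closed invariant set $F$, let $W(F)$ be the set of $x\in F$ that lie on a periodic orbit of rank one and have a neighbourhood in $F$ on which $\theta^n$ is the identity for some $n\geq1$. Let $K_F$ be the ideal generated by $C_0(X\setminus F)$.

\begin{theorem}\label{thm:twisted}
Let $\E=\Gamma_0(\V,\theta)$, with $\theta$ not necessarily free.
\begin{enumerate}
\item The ideals of $\CP(\E)$ are in bijection with the pairs $(F,Z)$, where $F\subset X$ is closed and invariant, and $Z$ is a closed set of loops based in $W(F)$ containing a loop at every point of $W(F)$. The ideal $K_F$ corresponds to the set of all loops based in $W(F)$.
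\item The primitive ideals are the $K_{\overline{\operatorname{Orb}(x)}}$, for $x$ not on a periodic orbit of rank one, together with one circle of ideals $P_u$ for each periodic orbit of rank one.
\item Let $\mathcal S$ be a set of primitive ideals, and let $F$ be the closure of the union of the corresponding orbits. A primitive ideal lies in the closure of $\mathcal S$ if and only if its orbit is contained in $F$ and condition \textup{(2)} of Theorem \ref{thm:closure} holds with $W(F)$ in place of $W(F,G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\E_{x,y}=\V_y$ if $y\in U$ and $x=\theta(y)$, and $\E_{x,y}=0$ otherwise. A closed set $F$ is forward invariant if and only if $\theta(F\cap U)\subset F$. If $(F,G)$ is admissible, then Lemma \ref{lem:edge} applied to $\E_F$ gives
\[F\cap V\subset F\setminus G\subset F_\rg\subset\theta(F\cap U)\subset F\cap V.\]
So $F$ is invariant and $G=F\setminus V$.

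Conversely, if $F$ is closed and invariant, then $\E_F$ is the correspondence of the restricted system. Thus $F_\rg=F\cap V$, and $(F,F\setminus V)$ is admissible. Since the gauge-invariant ideals are determined by $F$ alone, we have $K_{F,F\setminus V}=K_F$. The rank of $\V$ is locally constant, so $W(F,F\setminus V)=W(F)$. Now (1) follows from Theorem \ref{thm:ideals}.

Orbit closures give irreducible pairs. Conversely, suppose that the pair of $F$ is irreducible. Then every nonempty open invariant subset of $F$ is dense. Applying Baire's theorem to the saturations of a countable base yields a dense orbit.

The set $W(\overline{\operatorname{Orb}(x)})$ is invariant and relatively open. So it is nonempty exactly when $x$ lies on a periodic orbit of rank one. The isolated loops are precisely the loops on such orbits. As $\CP(\E)$ is separable, (2) and (3) follow from Theorems \ref{thm:prime} and \ref{thm:closure}.
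\end{proof}

If $\theta$ is free, then every $W(F)$ is empty, and (1) reduces to \cite[Theorem 4.16]{Ke1}. The next corollary gives the exact scope of that theorem. The equivalence of its first two conditions can also be obtained by combining \cite{CKO} with \cite{Ka07}.

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item There is no periodic orbit of rank one.
\item The map $F\mapsto K_F$ is a bijection from the closed invariant sets onto the ideals of $\CP(\E)$.
\item Tracial states of $\CP(\E)$ are determined by their restrictions to $C_0(X)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Condition (1) implies (2) by Theorem \ref{thm:twisted}, and it implies (3) by Theorem \ref{thm:traces}. A periodic orbit of rank one and length $p$ carries a circle of $p$-dimensional representations $\pi_u$. Their kernels are distinct and not gauge invariant. Their normalised traces all restrict to the normalised counting measure on the orbit. So in that case both (2) and (3) fail.
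\end{proof}

Our last example shows that the set $G$ cannot be dropped once the bundle fails to be locally trivial, even for the trivial action.

\begin{example}
Let $X=[0,1]$ and $\E=C([0,1])\oplus C_0((0,1])$, with equal left and right actions. Then $X_\rg=(0,1]$, and every closed set $F$ is forward invariant. We have $F_\rg=F$, unless $0$ is a non-isolated point of $F$, in which case $F_\rg=F\setminus\{0\}$. The set $W(F,G)$ is nonempty exactly when $0$ is isolated in $F$ and $G=\emptyset$.

By Theorem \ref{thm:prime}, the primitive ideals of $\CP(\E)$ are the $K_{\{t\},\emptyset}$ for $t>0$, the ideal $K_{\{0\},\{0\}}$, and a circle of ideals $P_u$ with $u$ based at $0$. The quotients are the Cuntz algebra $\CP_2$, the classical Toeplitz algebra, and $\C$, respectively. By Theorem \ref{thm:closure}, as $t\to0$ the ideals $K_{\{t\},\emptyset}$ converge to $K_{\{0\},\{0\}}$ and to every point of the circle.
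\end{example}

\begin{thebibliography}{99}
\bibitem{Ad} M. S. Adamo, D. E. Archey, M. Forough, M. C. Georgescu, J. A Jeong, K. R. Strung and M. G. Viola, \emph{$C^*$-algebras associated to homeomorphisms twisted by vector bundles over finite dimensional spaces}, Trans. Amer. Math. Soc. 377 (2024).
\bibitem{BCS22} K. A. Brix, T. M. Carlsen and A. Sims, \emph{Some results regarding the ideal structure of $C^*$-algebras of \'etale groupoids}, arXiv:2211.06126.
\bibitem{BCS23} K. A. Brix, T. M. Carlsen and A. Sims, \emph{Ideal structure of $C^*$-algebras of commuting local homeomorphisms}, arXiv:2303.02313.
\bibitem{CKO} T. M. Carlsen, B. K. Kwa\'sniewski and E. Ortega, \emph{Topological freeness for $C^*$-correspondences}, J. Math. Anal. Appl. 473 (2019).
\bibitem{CS} T. M. Carlsen and A. Sims, \emph{On Hong and Szyma\'nski's description of the primitive-ideal space of a graph algebra}, Abel Symp. 12, Springer, 2017.
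\bibitem{Ch} J. Christensen, \emph{Tracial weights on topological graph algebras}, Ergodic Theory Dynam. Systems.
\bibitem{CN1} J. Christensen and S. Neshveyev, \emph{The primitive spectrum of $C^*$-algebras of \'etale groupoids with abelian isotropy}, arXiv:2405.02025.
\bibitem{CN2} J. Christensen and S. Neshveyev, \emph{The ideal structure of $C^*$-algebras of \'etale groupoids with isotropy groups of local polynomial growth}, arXiv:2412.11805.
\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.
\bibitem{HS} J. H. Hong and W. Szyma\'nski, \emph{The primitive ideal space of the $C^*$-algebras of infinite graphs}, J. Math. Soc. Japan 56 (2004).
\bibitem{Ka04} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. 217 (2004).
\bibitem{Ka06} T. Katsura, \emph{A class of $C^*$-algebras generalizing both graph algebras and homeomorphism $C^*$-algebras III, ideal structures}, Ergodic Theory Dynam. Systems 26 (2006).
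\bibitem{Ka07} T. Katsura, \emph{Ideal structure of $C^*$-algebras associated with $C^*$-correspondences}, Pacific J. Math. 230 (2007).
\bibitem{Ka21} T. Katsura, \emph{Ideal structure of $C^*$-algebras of singly generated dynamical systems}, arXiv:2107.10422.
\bibitem{Ke1} A. Kettner, \emph{Cuntz--Pimsner algebras of partial automorphisms twisted by vector bundles I: Fixed point algebra, simplicity and the tracial state space}, arXiv:2408.10047.
\bibitem{Ke2} A. Kettner, \emph{Cuntz--Pimsner algebras of partial automorphisms twisted by vector bundles II: Nuclear dimension}, arXiv:2506.16630.
\bibitem{Kw} B. K. Kwa\'sniewski, \emph{$C^*$-algebras generalizing both relative Cuntz--Pimsner and Doplicher--Roberts algebras}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem{KM} B. K. Kwa\'sniewski and R. Meyer, \emph{Stone duality and quasi-orbit spaces for generalised $C^*$-inclusions}, arXiv:1804.09387.
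\bibitem{LN} M. Laca and S. Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. 211 (2004).
\bibitem{MS} P. S. Muhly and B. Solel, \emph{Tensor algebras over $C^*$-correspondences: representations, dilations, and $C^*$-envelopes}, J. Funct. Anal. 158 (1998).
\bibitem{MT} P. S. Muhly and M. Tomforde, \emph{Topological quivers}, Internat. J. Math. 16 (2005).
\bibitem{MuSu} M. Mukohara and Y. Suzuki, \emph{Stabilization theorem and symmetric structure of Cuntz--Pimsner algebras}, arXiv:2605.21128.
\bibitem{Pim} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun. 12, Amer. Math. Soc., 1997.
\bibitem{Sch} C. Schafhauser, \emph{Traces on topological graph algebras}, arXiv:1605.03603.
\bibitem{Wi} D. P. Williams, \emph{The topology on the primitive ideal space of transformation group $C^*$-algebras and C.C.R. transformation group $C^*$-algebras}, Trans. Amer. Math. Soc. 266 (1981).
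\end{thebibliography}

\end{document}
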